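\documentclass[]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supermodularity of Bergman kernels]
{Supermodularity of Bergman kernels and exact versions of the conjectures of Suita and Saitoh}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we show that the Bergman kernel of any Stein manifold is supermodular in the plurisubharmonic weight: the kernel $B_\varphi-B_{\varphi+\psi_1}-B_{\varphi+\psi_2}+B_{\varphi+\psi_1+\psi_2}$ is positive semidefinite for all plurisubharmonic $\varphi$ and all negative plurisubharmonic $\psi_1,\psi_2$. For harmonic weights on any Riemann surface with a Green function, we show that an explicit Poincar\'e series maps the Hardy space of the bidisc coisometrically onto the Bergman space. As applications, we obtain an endpoint estimate for Toeplitz operators, a Carleman inequality for minimal $L^2$ extensions, a pointwise version of Saitoh's conjecture, and exact formulas for the defects in the conjectures of Suita and Saitoh.
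\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb C$ be a regular region, that is, a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves. Fix $z_0\in D$. Write $G=G_D(\cdot,z_0)<0$ for the Green function,
$$c_\beta(z_0):=\exp\lim_{z\to z_0}\big(G(z)-\log|z-z_0|\big)$$
for the logarithmic capacity, and $H^2(D)$ for the Hardy space. For a positive continuous function $\lambda$ on $\partial D$, the weighted Szeg\"o kernel at $z_0$ is
$$K_\lambda(z_0):=\sup\Big\{|f(z_0)|^2:f\in H^2(D),\ \frac1{2\pi}\int_{\partial D}|f|^2\lambda|dz|\le1\Big\}.$$
The choice $\lambda=e^{-\varphi}(\partial G/\partial\nu)^{-1}$, where $\nu$ is the outer unit normal, gives the conjugate Hardy kernel $\hat K_\varphi(z_0)$. Let $B_\varphi(z,\overline w)$ be the Bergman kernel with weight $e^{-\varphi}$, and put $B_\varphi(z):=B_\varphi(z,\overline z)$. Yamada \cite{yamada} joined the conjectures of Suita \cite{suita} and Saitoh \cite{saitoh} into one chain.

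\begin{Conjecture}\label{conj}
If $D$ is not simply connected, then $c_\beta(z_0)^2<\pi B_0(z_0)<\hat K_0(z_0)$.
\end{Conjecture}

Both parts are now theorems. B\l ocki \cite{blocki} obtained $c_\beta^2\le\pi B_0$ on planar domains. Guan--Zhou \cite{GZ} treated harmonic weights on open Riemann surfaces, including the case of equality. These proofs go through the optimal form of the Ohsawa--Takegoshi theorem \cite{OT}. Guan \cite{guan-saitoh} deduced Saitoh's conjecture from the concavity of minimal $L^2$ integrals \cite{guan-sharp}. Guan--Yuan \cite{GY} gave a weighted version with its equality case, which contains the following statement.

\begin{Theorem}[\cite{GY}]\label{thm:GY}
Let $\varphi$ be subharmonic on $D$, and finite and continuous at the points of $\partial D$. Let $\psi$ be subharmonic on $D$ with Lelong number at least $1$ at $z_0$, and $C^1$ near $\partial D$ with $\psi=0$ and $\partial\psi/\partial\nu>0$ on $\partial D$. Then $K_\lambda(z_0)\ge\pi B_\varphi(z_0)$ for $\lambda=e^{-\varphi}(\partial\psi/\partial\nu)^{-1}$.
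\end{Theorem}

Another approach to such inequalities is the log-plurisubharmonic variation of Bergman kernels \cite{MY,berndtsson06,BL}. Recently, Deng--Huang--Liu \cite{DHL} wrote the Suita defect of a smooth planar domain as an integral of curvatures over the sublevel sets of $G$, and bounded these curvatures from below by periods.

Conjecture \ref{conj} and Theorem \ref{thm:GY} compare numbers attached to one point. In the present article, we look for the relation between the Hardy and Bergman \emph{spaces} that lies behind them. On the unit disc $\Delta$, the Bergman kernel is a product of two Szeg\"o kernels. We find a positivity property that replaces this factorization on every Stein manifold, and an exact replacement on Riemann surfaces.

\subsection{Main results}

Let $M$ be a connected Stein manifold of dimension $n$. Plurisubharmonic functions are assumed not to be identically $-\infty$. For such a function $\varphi$, let $A^2(M,\varphi)$ be the space of holomorphic $n$-forms $u$ with
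$$\|u\|_\varphi^2:=\int_M|u|^2e^{-\varphi}<+\infty,$$
where $|f\,dz_1\wedge\dots\wedge dz_n|^2$ is $|f|^2$ times the Lebesgue measure. On a domain in $\mathbb C^n$ we identify forms with functions. Let $B_\varphi(z,\overline w)$ be the reproducing kernel of $A^2(M,\varphi)$, and let $P_\varphi$ be the Bergman projection. For Hermitian kernels, $L\succeq L'$ means that all finite matrices $\big((L-L')(z_i,\overline{z_j})\big)$, written in local coordinates, are positive semidefinite.

If $\psi\le0$, then $B_\varphi\succeq B_{\varphi+\psi}$ for trivial reasons. Our first result is that second differences also have a sign.

\begin{Theorem}\label{thm:main}
Let $\varphi,\psi_1,\psi_2$ be plurisubharmonic functions on a connected Stein manifold $M$, with $\psi_1\le0$ and $\psi_2\le0$. Then
\begin{equation}\label{eq:main}
B_\varphi+B_{\varphi+\psi_1+\psi_2}\succeq B_{\varphi+\psi_1}+B_{\varphi+\psi_2}.
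\end{equation}
\end{Theorem}

The weights may have arbitrary singularities, and no relation between $\psi_1$ and $\psi_2$ is assumed. By induction, the loss of Bergman kernel caused by several negative plurisubharmonic weights is at most the sum of the separate losses:
$$B_\varphi-B_{\varphi+\psi_1+\dots+\psi_m}\preceq\sum_{i=1}^m(B_\varphi-B_{\varphi+\psi_i}).$$

\begin{Remark}\label{rem:sharp}
Take $M=\Delta$ and $\psi_i=\log|z|^2$, so that each difference multiplies the kernel by $1-z\overline w$. For $\varphi=0$, the first difference is the Szeg\"o kernel $\pi^{-1}(1-z\overline w)^{-1}$, and the second is $\pi^{-1}$. The third is not positive semidefinite, so the order two is optimal. For the weight $(1-|z|^2)^{-\alpha}$ with $0<\alpha<1$, the second difference is a positive multiple of $(1-z\overline w)^\alpha$, which is not positive semidefinite. So the plurisubharmonicity of $\varphi$ cannot be dropped.
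\end{Remark}

\begin{Remark}\label{rem:known}
Proportional weights already give known sharp results. For plurisubharmonic $\psi\le0$, Theorem \ref{thm:main} shows that the decreasing function $s\mapsto B_{\varphi+s\psi}(z_0)$ is midpoint convex, hence convex. If $e^{-\varphi-\psi}$ is not integrable near $z_0$, then this function vanishes at $s=1$, and so
$$B_{\varphi+s\psi}(z_0)\le(1-s)B_\varphi(z_0),\qquad 0\le s\le1.$$
This is a form of the sharp effective openness theorem (see \cite{guan-sharp}). On $D$, take $\varphi=0$ and $\psi=2G$. Then $B_0(z_0)^{-1}\le(1-s)\int_De^{-2sG}\to\pi c_\beta(z_0)^{-2}$ as $s\to1$, which is Suita's inequality.

The point of Theorem \ref{thm:main} is the mixed difference. Its sign is not a formal consequence of convexity, as the function $(s-t)^2$ shows.
\end{Remark}

Now let $X$ be any open Riemann surface with a Green function $G_X$, let $z_0\in X$, and let $\varphi$ be harmonic on $X$. Let $p:\Delta\to X$ be a universal covering with $p(0)=z_0$, and let $\Gamma$ be its deck group. Choose a holomorphic function $E$ on $\Delta$ with $|E|^2=e^{\varphi\circ p}$, and define the unitary character $\chi$ by $E\circ\gamma=\overline{\chi(\gamma)}E$. Put $\gamma^*F:=(F\circ\gamma)\gamma'$. The relation $p^*u=EF\,dz$ identifies $A^2(X,\varphi)$ isometrically with
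$$A^2_\chi:=\Big\{F\in\mathcal O(\Delta):\gamma^*F=\chi(\gamma)F\text{ for all }\gamma\in\Gamma,\ \int_{\Delta/\Gamma}|F|^2<+\infty\Big\}.$$
The Poincar\'e series of $f$ is $\Theta f:=\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\gamma^*f$.

The group $\Gamma$ is free, so it has a total order $<$ invariant under left multiplication. Fix one. Let $b_\gamma$ be the normalized Blaschke factor with zero $\gamma(0)$, where $b_1(z)=z$, and put
$$g_-:=\prod_{\gamma<1}b_\gamma,\qquad g_+:=\prod_{\gamma>1}b_\gamma,\qquad g:=zg_-g_+.$$
By Myrberg's theorem, these products converge and $\log|g|=G_X(p(\cdot),z_0)$ (see \cite{pommerenke}). Hardy norms on $\Delta$ and $\Delta^2$ are normalized by $\|1\|=1$, and $H^2:=H^2(\Delta)$.

\begin{Theorem}\label{thm:model}
For every $f\in H^2(\Delta^2)$, the series
$$Tf:=\Theta\big[g_-(z)f(z,g(z))\big]$$
converges absolutely on $\Delta$, and $\pi^{-1/2}T$ is a coisometry of $H^2(\Delta^2)$ onto $A^2_\chi$. Thus, for every $F\in A^2_\chi$,
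$$\frac1\pi\int_{\Delta/\Gamma}|F|^2=\min\big\{\|f\|^2_{H^2(\Delta^2)}:Tf=F\big\}.$$
\end{Theorem}

When $X=\Delta$, this is the classical theorem on restriction to the diagonal (see \cite{rudin}).

The proof of Theorem \ref{thm:main} is based on the twisted Bochner--Kodaira identity of \cite{OT,berndtsson96}. We keep all its terms and read it as a minimum principle. The use of norms of functionals follows \cite{BL}. The proof of Theorem \ref{thm:model} is independent and uses no $\bar\partial$-estimate. The idea of ordering a Fuchsian group to produce wandering vectors is due to Jones \cite{jones}, who applied it to zero sets in Bergman spaces.

\subsection{Applications}

In the next two corollaries, $M$ is a connected Stein manifold and $\varphi$ is plurisubharmonic. The first says that $B_\varphi-B_{\varphi+\psi}$ always has the multiplier property of a Szeg\"o kernel.

\begin{Corollary}\label{c:mult}
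Let $\psi\le0$ be plurisubharmonic, and let $f,h:M\to\Delta$ be holomorphic. Then
\begin{align}
&\big(1-h(z)\overline{h(w)}\big)\big(B_\varphi-B_{\varphi+\psi}\big)(z,\overline w)\succeq0,\label{eq:mult}\\
&\big(1-f(z)\overline{f(w)}\big)\big(1-h(z)\overline{h(w)}\big)B_\varphi(z,\overline w)\succeq0,\label{eq:two}
\end{align}
and, for every $u\in A^2(M,\varphi)$,
\begin{equation}\label{eq:toeplitz}
\int_M|P_\varphi(\overline hu)|^2(-\psi)e^{-\varphi}\le\int_M|u|^2(-\psi)e^{-\varphi}.
\end{equation}
\end{Corollary}

Berndtsson--Charpentier \cite{BC} showed that the Bergman projection is bounded for the additional weight $(-\psi)^r$ when $|r|<1$. This fails for $r=1$ even on $\Delta$, and \eqref{eq:toeplitz} is an estimate at that endpoint. On the unweighted disc, \eqref{eq:two} follows from the explicit kernel and belongs to the theory of sub-Bergman spaces \cite{zhu}.

\begin{Corollary}\label{c:carleman}
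Let $f,h:M\to\Delta$ be holomorphic. Let $F\in A^2(M,\varphi)$ have norm $1$ and be orthogonal to $fA^2(M,\varphi)$ and $hA^2(M,\varphi)$. Then
\begin{equation}\label{eq:carleman}
\int_M|v(f,h)|^2|F|^2e^{-\varphi}\le\|v\|^2_{H^2(\Delta^2)}\qquad\text{for all }v\in H^2(\Delta^2),
\end{equation}
and $|F(z)|^2\le(1-|f(z)|^2)(1-|h(z)|^2)B_\varphi(z)$ on $M$.
\end{Corollary}

The hypothesis holds for every normalized minimal $L^2$ extension from an analytic set on which $f$ and $h$ vanish. For $M=\Delta$, $\varphi=0$ and $f=h=z$, \eqref{eq:carleman} contains Carleman's isoperimetric inequality. Taking $F$ proportional to $B_\varphi(\cdot,\overline w)$ and $f=h$ vanishing at $w$, we get
$$|B_\varphi(z,\overline w)|\le\frac{\sqrt{B_\varphi(z)B_\varphi(w)}}{\cosh^2d_M(z,w)}.$$
Here $d_M(z,w):=\sup\{\tanh^{-1}|f(z)|:f\in\mathcal O(M,\Delta),\ f(w)=0\}$ is the Carath\'eodory pseudodistance. This bound is an equality on the unweighted disc.

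We next give a pointwise version of Saitoh's conjecture.

\begin{Corollary}\label{c:pointwise}
Let $D$ and $\varphi$ be as in Theorem \ref{thm:GY}, with $B_\varphi(z_0)>0$, and put $F:=B_\varphi(\cdot,\overline{z_0})/\sqrt{B_\varphi(z_0)}$. Let $h:D\to\Delta$ be a proper holomorphic map with $h(z_0)=0$. Then, for every $\tau\in\partial\Delta$,
\begin{equation}\label{eq:pointwise}
\limsup_{t\to\tau}\sum_{\zeta\in h^{-1}(t)}\frac{|F(\zeta)|^2e^{-\varphi(\zeta)}}{|h'(\zeta)|^2}\le\frac1\pi.
\end{equation}
\end{Corollary}

In particular $F$ is bounded. The average of \eqref{eq:pointwise} over $\tau$ gives
$$\frac1{2\pi}\int_{\partial D}|F|^2e^{-\varphi}|h'|^{-1}|dz|\le\frac1\pi,$$
which implies Theorem \ref{thm:GY} for $\psi=\log|h|$.

Finally, Theorem \ref{thm:model} turns the chain in Conjecture \ref{conj} into identities. Put
$$k_\sigma(z):=\frac{\sqrt{1-|\sigma(0)|^2}}{1-\overline{\sigma(0)}z},\qquad\sigma\in\Gamma,$$
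and let $\Pi_-$ be the projection of $L^2(\partial\Delta)$ onto the orthogonal complement of $H^2$.

\begin{Corollary}\label{c:exact}
$(1)$ Let $X$ and $\varphi$ be as in Theorem \ref{thm:model}. In the coordinate at $z_0$ given by $p$,
\begin{equation}\label{eq:suita}
\pi e^{-\varphi(z_0)}B_\varphi(z_0)=c_\beta(z_0)^2+\sum_{\sigma>1}\Big|\Theta\Big[g_-k_\sigma\prod_{\gamma>\sigma}b_\gamma\Big](0)\Big|^2.
\end{equation}

$(2)$ Let $X=D$ be a regular region, and assume in addition that $\varphi\in C(\overline D)$. Then there is a function $Q\in g^{-1}H^2$ such that, in the coordinate of $\mathbb C$,
\begin{align*}
e^{\varphi(z_0)}c_\beta(z_0)^2&=\|\Pi_-(g_+g_-Q)\|^2,\\
\pi B_\varphi(z_0)&=\|\Pi_-(g_-Q)\|^2,\\
\hat K_\varphi(z_0)&=\|g_-Q\|^2.
\end{align*}
\end{Corollary}

The function $Q$ is constructed explicitly from the conjugate Hardy kernel in Section \ref{sec:cor}. Since $\|\Pi_-(g_+v)\|\le\|\Pi_-v\|\le\|v\|$ for every $v\in L^2(\partial\Delta)$, the known weighted inequalities of Suita and Saitoh are two instances of Bessel's inequality for one function. For $\varphi=0$, formula \eqref{eq:suita} writes
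$$\sum_{\gamma\in\Gamma}\gamma'(0)-\prod_{\gamma\ne1}|\gamma(0)|^2$$
as a sum of squares. The nonnegativity of this quantity is the Fuchsian form of Suita's conjecture (see \cite{PS}).

\section{Preparations}

This section collects the tools for the two theorems.

\subsection{Norms of functionals}

For a bounded linear functional $\ell$ on $A^2(M,\varphi)$, put
$$B_\varphi[\ell]:=\sup\{|\ell(u)|^2:\|u\|_\varphi\le1\}.$$
We call $\ell$ \emph{elementary} if $\ell(u)=\sum_{i=1}^ma_iu(z_i)$ in some local coordinates. In this case $B_\varphi[\ell]=\sum_{i,j}a_i\overline{a_j}B_\varphi(z_i,\overline{z_j})$. So an inequality between kernels is the corresponding inequality for all elementary $\ell$. These functionals are dense in the dual space.

\begin{Lemma}\label{l:derivative}
Let $\psi$ be bounded, and let $u_s$ represent $\ell$ in $A^2(M,\varphi+s\psi)$. Then $B_{\varphi+s\psi}[\ell]$ is smooth in $s$, and
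$$\frac d{ds}B_{\varphi+s\psi}[\ell]=\int_M\psi|u_s|^2e^{-\varphi-s\psi}.$$
\end{Lemma}

\begin{proof}
The operators $T_su:=P_\varphi(e^{-s\psi}u)$ on $A^2(M,\varphi)$ are positive, invertible, and smooth in $s$ in the operator norm. We have $u_s=T_s^{-1}u_0$ and $B_{\varphi+s\psi}[\ell]=\langle T_s^{-1}u_0,u_0\rangle_\varphi$. The derivative is $-\langle\dot T_su_s,u_s\rangle_\varphi$.
\end{proof}

The following form of Ramadanov's theorem is well known.

\begin{Lemma}\label{l:limit}
Let $U_j$ be open sets increasing to $M$. Let $\varphi_j$ be continuous on $U_j$, with $\varphi_{j+1}\le\varphi_j$ on $U_j$ and $\varphi_j\to\varphi$. Then $B_{U_j,\varphi_j}[\ell]\to B_\varphi[\ell]$ for every elementary $\ell$.
\end{Lemma}

\begin{proof}
By restriction, the sequence decreases to a limit $L\ge B_\varphi[\ell]$. Take extremal forms $u_j$ of norm at most $1$ on $U_j$. They are locally uniformly bounded, so a subsequence converges locally uniformly to some $u$. Then $|\ell(u)|^2=L$, and $\|u\|_\varphi\le1$ by Fatou's lemma.
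\end{proof}

\subsection{An energy identity}\label{sec:energy}

Suppose that a Stein manifold has a locally biholomorphic map $(z_1,\dots,z_n)$ to $\mathbb C^n$. We use it to identify $n$-forms with functions and to pull back the Euclidean metric. Let $U=\{r<0\}$ be a relatively compact open subset with smooth strictly pseudoconvex boundary, where $|\nabla r|=1$ on $\partial U$.

For a $(0,1)$-form $V=\sum_jV_jd\overline z_j$ and a function $a$, write
$$Va:=\sum_jV_j\frac{\partial a}{\partial z_j},\qquad
H_a(V):=\sum_{j,k}\frac{\partial^2a}{\partial z_j\partial\overline z_k}V_j\overline{V_k},\qquad
|\overline\nabla V|^2:=\sum_{j,k}\Big|\frac{\partial V_j}{\partial\overline z_k}\Big|^2.$$
Let $\mathcal D$ be the space of $(0,1)$-forms $V$, smooth on $\overline U$, with $Vr=0$ on $\partial U$. This space does not depend on any weight. For every real $\Phi\in C^\infty(\overline U)$, it lies in the domain of the adjoint $\bar\partial^*_\Phi$ of $\bar\partial$ in $L^2(U,e^{-\Phi})$. We recall two classical facts.

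\begin{Lemma}[see \cite{hormander,FK}]\label{l:kohn}
Let $\Phi\in C^\infty(\overline U)$ be real.

$(1)$ (Morrey--Kohn--H\"ormander) For $V\in\mathcal D$,
$$\|\bar\partial^*_\Phi V\|_\Phi^2+\|\bar\partial V\|_\Phi^2=\int_U\big(|\overline\nabla V|^2+H_\Phi(V)\big)e^{-\Phi}+\int_{\partial U}H_r(V)e^{-\Phi}dS.$$

$(2)$ (Kohn) If $w\in C^\infty(\overline U)$, then $P_\Phi w\in C^\infty(\overline U)$, and there is $V\in\mathcal D$ with $\bar\partial V=0$ and $w-P_\Phi w=\bar\partial^*_\Phi V$.
\end{Lemma}

By the mean value property, an elementary functional is represented by the projection of a function in $C_c^\infty(U)$. By $(2)$, its representative is therefore smooth on $\overline U$.

Fix $a\in C^\infty(\overline U)$ with $a>0$ on $\overline U$. For real $\varphi\in C^\infty(\overline U)$, $\eta\in\mathcal O(U)\cap C^\infty(\overline U)$ and $V\in\mathcal D$, define
\begin{equation}\label{eq:energy}
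\begin{split}
\mathcal E_\varphi(\eta,V):={}&\int_U\Big(\frac{|\eta+Va|^2}{a}+a|\overline\nabla V|^2+aH_\varphi(V)+H_{-a}(V)\Big)e^{-\varphi}\\
&+\int_{\partial U}aH_r(V)e^{-\varphi}dS.
\end{split}
\end{equation}

\begin{Lemma}\label{l:energy}
With $\Phi:=\varphi-\log a$, we have
$$\mathcal E_\varphi(\eta,V)=\Big\|\frac\eta a-\bar\partial^*_\Phi V\Big\|_\Phi^2+\|\bar\partial V\|_\Phi^2.$$
\end{Lemma}

\begin{proof}
Note that $e^{-\Phi}=ae^{-\varphi}$ and $\bar\partial(\eta/a)=-\eta\,\bar\partial a/a^2$. Hence
$$\Big\|\frac\eta a\Big\|^2_\Phi-2\operatorname{Re}\Big\langle\frac\eta a,\bar\partial^*_\Phi V\Big\rangle_\Phi=\int_U\frac{|\eta|^2+2\operatorname{Re}(\eta\overline{Va})}{a}e^{-\varphi}.$$
Add the identity in Lemma \ref{l:kohn} $(1)$, and use
$$aH_\Phi(V)=aH_\varphi(V)+H_{-a}(V)+\frac{|Va|^2}{a}.$$
The three terms with denominator $a$ combine to $|\eta+Va|^2/a$.
\end{proof}

\subsection{Blaschke products and Poincar\'e series}

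We use the notation of Theorem \ref{thm:model}, and write $S_w(z)=S(z,w):=(1-z\overline w)^{-1}$. The next lemma is the Takenaka--Malmquist construction for an order that need not be a well-order.

\begin{Lemma}\label{l:TM}
Let $I\subset\Gamma$ carry any total order $\prec$. Put $b:=\prod_{\sigma\in I}b_\sigma$ and $e_\sigma:=k_\sigma\prod_{\gamma\in I,\,\gamma\prec\sigma}b_\gamma$. Then $(e_\sigma)_{\sigma\in I}$ is an orthonormal basis of $H^2\ominus bH^2$. For each $w\in\Delta$,
\begin{equation}\label{eq:TM}
\sum_{\sigma\in I}\overline{e_\sigma(w)}\,e_\sigma=\big(1-\overline{b(w)}\,b\big)S_w,
\end{equation}
with unconditional convergence in $H^2$.
\end{Lemma}

\begin{proof}
Each $e_\sigma$ has norm $1$. If $\sigma\prec\tau$, cancelling the common inner factor gives $\langle e_\tau,e_\sigma\rangle=\langle b_\sigma v,k_\sigma\rangle=0$ for some $v\in H^2$.

Fix $z,w$, and put $x_\sigma:=b_\sigma(z)\overline{b_\sigma(w)}$. Then $k_\sigma(z)\overline{k_\sigma(w)}=(1-x_\sigma)S(z,w)$, so $\sum|1-x_\sigma|<+\infty$ by the Blaschke condition. The identity
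$$\sum_\sigma(1-x_\sigma)\prod_{\gamma\prec\sigma}x_\gamma=1-\prod_\sigma x_\sigma$$
holds on finite subsets of $I$ by telescoping, and then on $I$ by dominated convergence. This is \eqref{eq:TM} at the point $z$. The right side of \eqref{eq:TM} is the reproducing kernel of $H^2\ominus bH^2$, which gives the remaining assertions.
\end{proof}

\begin{Lemma}\label{l:carleson}
There is a locally bounded function $C$ on $\Delta$ such that
$$\sum_{\gamma\in\Gamma}|\gamma'(w)f(\gamma w)|\le C(w)\|f\|_{H^2}\qquad\text{for all }f\in H^2.$$
Moreover, $\Theta(\gamma^*f)=\chi(\gamma)\Theta f$.
\end{Lemma}

\begin{proof}
Consider the product of the pseudohyperbolic distances from one point of the orbit $\Gamma w$ to all the others. By invariance, it does not depend on the chosen point. It is positive and continuous in $w$, because $\Gamma$ acts freely and $\sum(1-|\gamma w|^2)$ converges locally uniformly. So the orbit is uniformly separated. Carleson's theorem (see \cite[Chapter 9]{duren}) gives
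$$\sum_\gamma(1-|\gamma w|^2)|f(\gamma w)|^2\le C_1\|f\|^2_{H^2},$$
where $C_1$ depends only on a lower bound for that product. Now use $|\gamma'(w)|=(1-|\gamma w|^2)/(1-|w|^2)$ and the Cauchy--Schwarz inequality. The last assertion follows by reindexing the series.
\end{proof}

The following formula is classical for $\chi=1$ (see \cite{PS}). We include a proof that covers characters.

\begin{Lemma}\label{l:kernel}
The reproducing kernel of $A^2_\chi$ is $B^\chi(z,\overline w)=\pi^{-1}\Theta(S_w^2)(z)$.
\end{Lemma}

\begin{proof}
Functions with $v\circ\gamma=\chi(\gamma)v$ are the sections of a flat unitary line bundle on $X$. Exhaust $X$ by smoothly bounded domains $X_m$. Let $\mathcal G_m(z,w)$ be the Dirichlet Green function of this bundle on $X_m$, with singularity $\log|z-w|$. It is Hermitian symmetric.

The Bergman kernel of the bundle-valued forms on $X_m$ is $\frac2\pi\partial_z\partial_{\overline w}\mathcal G_m$ (Schiffer's formula). Indeed, $v:=\partial_{\overline w}\mathcal G_m(\cdot,w)$ is harmonic off $w$, vanishes on $\partial X_m$, and has singular part $-\frac12(\overline z-\overline w)^{-1}$. So $\partial_zv$ is holomorphic, and Stokes' theorem for the single-valued form $F\overline v\,dz$ gives $\int_{X_m}F\overline{\partial_zv}=\frac\pi2F(w)$.

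Put
$$\mathcal G(z,w):=\sum_\gamma\overline{\chi(\gamma)}\log\Big|\frac{\gamma z-w}{1-\overline w\gamma z}\Big|.$$
Myrberg's theorem gives $|\mathcal G|\le-G_X$. The difference $\mathcal G-\mathcal G_m$ is harmonic in each variable, and the maximum principle gives $|\mathcal G-\mathcal G_m|\le G_{X_m}-G_X$. The right side tends to $0$ locally uniformly, so the mixed derivatives converge. The Bergman kernels converge to $B^\chi$ as in Lemma \ref{l:limit}. Hence $B^\chi=\frac2\pi\partial_z\partial_{\overline w}\mathcal G$, and termwise differentiation finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The proof has three steps. We compare the first variations at two smooth weights, integrate this comparison, and then remove the regularity assumptions. Fix an elementary functional $\ell$.

\medskip

\emph{Step 1:} Let $U$ be as in Section \ref{sec:energy} and contain the points of $\ell$. Let $\varphi,\psi_1,\psi_2\in C^\infty(\overline U)$ be plurisubharmonic, with $\psi_1<0$ and $\psi_2\le0$ on $\overline U$. Put
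$$a:=-\psi_1,\qquad\tilde\varphi:=\varphi+\psi_2,\qquad\Phi:=\varphi-\log a,\qquad\tilde\Phi:=\tilde\varphi-\log a.$$
Let $u$ and $\tilde u$ represent $\ell$ in $A^2(U,\varphi)$ and $A^2(U,\tilde\varphi)$. We claim that
\begin{equation}\label{eq:compare}
\tilde J:=\int_Ua|\tilde u|^2e^{-\tilde\varphi}\le\int_Ua|u|^2e^{-\varphi}=:J.
\end{equation}

Put $\eta:=P_{\tilde\varphi}(a\tilde u)$. By Lemma \ref{l:kohn} $(2)$, the functions $u$, $\tilde u$ and $\eta$ are smooth on $\overline U$. We have
\begin{equation}\label{eq:elleta}
\ell(\eta)=\langle\eta,\tilde u\rangle_{\tilde\varphi}=\langle a\tilde u,\tilde u\rangle_{\tilde\varphi}=\tilde J.
\end{equation}
For every square integrable holomorphic function $\xi$ on $U$,
$$\langle\eta/a,\xi\rangle_{\tilde\Phi}=\langle\eta,\xi\rangle_{\tilde\varphi}=\langle a\tilde u,\xi\rangle_{\tilde\varphi}=\langle\tilde u,\xi\rangle_{\tilde\Phi}.$$
Thus $P_{\tilde\Phi}(\eta/a)=\tilde u$. Lemma \ref{l:kohn} $(2)$ provides $V\in\mathcal D$ with
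$$\bar\partial V=0\qquad\text{and}\qquad\frac\eta a-\bar\partial^*_{\tilde\Phi}V=\tilde u.$$
By Lemma \ref{l:energy}, $\mathcal E_{\tilde\varphi}(\eta,V)=\|\tilde u\|^2_{\tilde\Phi}=\tilde J$.

We now use the same pair $(\eta,V)$ with the weight $\varphi$. Every term of the integrands in \eqref{eq:energy} is nonnegative, since $\varphi$ and $-a$ are plurisubharmonic, $U$ is pseudoconvex, and $V\in\mathcal D$. Since $\psi_2\le0$, we have $e^{-\varphi}\le e^{-\tilde\varphi}$. Since $\psi_2$ is plurisubharmonic, we have $H_\varphi(V)\le H_{\tilde\varphi}(V)$. Therefore
\begin{equation}\label{eq:monotone}
\mathcal E_\varphi(\eta,V)\le\mathcal E_{\tilde\varphi}(\eta,V)=\tilde J.
\end{equation}

As $u$ is holomorphic and $V\in\mathcal D$, we have $\langle\bar\partial^*_\Phi V,u\rangle_\Phi=0$. So \eqref{eq:elleta} gives
$$\tilde J=\ell(\eta)=\langle\eta,u\rangle_\varphi=\Big\langle\frac\eta a-\bar\partial^*_\Phi V,\,u\Big\rangle_\Phi.$$
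By the Cauchy--Schwarz inequality, Lemma \ref{l:energy} and \eqref{eq:monotone},
$$\tilde J^2\le\mathcal E_\varphi(\eta,V)\,\|u\|_\Phi^2\le\tilde JJ.$$
This proves \eqref{eq:compare}.

\medskip

\emph{Step 2:} Keep the assumptions of Step 1, and apply \eqref{eq:compare} with $\varphi+s\psi_1$ in place of $\varphi$, where $0\le s\le1$. By Lemma \ref{l:derivative}, the kernels of $U$ satisfy
$$-\frac d{ds}B_{\varphi+\psi_2+s\psi_1}[\ell]\le-\frac d{ds}B_{\varphi+s\psi_1}[\ell].$$
Integration over $[0,1]$ gives
\begin{equation}\label{eq:smooth}
B_{\varphi+\psi_2}[\ell]-B_{\varphi+\psi_1+\psi_2}[\ell]\le B_\varphi[\ell]-B_{\varphi+\psi_1}[\ell].
\end{equation}

\medskip

\emph{Step 3:} Consider the general case. There is nothing to prove if $\psi_1\equiv0$. Otherwise $\psi_1<0$ by the maximum principle.

As $M$ is Stein, there are holomorphic functions $z_1,\dots,z_n$ on $M$ that are local coordinates at each point of $\ell$. The zero set $Z$ of $dz_1\wedge\dots\wedge dz_n$ is empty or a hypersurface, so $M\setminus Z$ is Stein. Plurisubharmonic functions are locally bounded above, and locally square integrable holomorphic $n$-forms extend across $Z$. Hence removing $Z$ changes none of the four Bergman spaces, and we may assume $Z=\emptyset$.

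Exhaust $M$ by regular sublevel sets $U_j$ of a smooth strictly plurisubharmonic exhaustion function. Convolve $\varphi,\psi_1,\psi_2$ in the coordinates $z$ with radial mollifiers whose radii decrease to $0$ fast enough. This gives smooth plurisubharmonic functions $\varphi_j$, $\psi_{1,j}<0$ and $\psi_{2,j}\le0$ near $\overline{U_j}$, which decrease to $\varphi$, $\psi_1$ and $\psi_2$. Inequality \eqref{eq:smooth} holds for them on $U_j$ when $j$ is large. Applying Lemma \ref{l:limit} to each of its four terms, we obtain \eqref{eq:smooth} on $M$. Since $\ell$ was arbitrary, Theorem \ref{thm:main} follows. \qed

\section{Proof of Theorem \ref{thm:model}}

We show that $f\mapsto Tf(w)$ is bounded, compute its norm, and then identify the adjoint of $T$.

\medskip

\emph{Step 1:} Write $f(z,\zeta)=\sum_{j\ge0}f_j(z)\zeta^j$, so that $\|f\|^2=\sum\|f_j\|^2_{H^2}$, and put $h_j:=g_-g^j$. For $\gamma\in\Gamma$, the function $g\circ\gamma$ is a unimodular multiple of $g$. Hence Lemma \ref{l:carleson} gives
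$$\sum_j\sum_\gamma|\gamma'(w)(h_jf_j)(\gamma w)|\le C(w)\sum_j|g(w)|^j\|f_j\|\le\frac{C(w)\|f\|}{\sqrt{1-|g(w)|^2}}.$$
So $Tf=\sum_j\Theta(h_jf_j)$ converges absolutely with locally bounded partial sums, and it is holomorphic.

Fix $w\in\Delta$. Put $\Lambda(v):=\Theta v(w)$, which is a bounded functional on $H^2$. Define $v_j\in H^2$ by
$$\Lambda(h_jv)=\langle v,v_j\rangle\qquad\text{for all }v\in H^2.$$
Then $Tf(w)=\langle f,t_w\rangle$, where $t_w(z,\zeta):=\sum_jv_j(z)\zeta^j$.

\medskip

\emph{Step 2:} We have $\|v_j\|^2=\overline{\Lambda(h_jv_j)}$ and $\overline{v_j(\gamma w)}=\langle S_{\gamma w},v_j\rangle=\Lambda(h_jS_{\gamma w})$. Using $\chi(\gamma)\Lambda(v)=\Lambda(\gamma^*v)$, we obtain
\begin{equation}\label{eq:vj}
\begin{split}
\|v_j\|^2&=\sum_\gamma\chi(\gamma)\overline{\gamma'(w)h_j(\gamma w)}\,\Lambda(h_jS_{\gamma w})\\
&=\sum_\gamma\Lambda\Big(\overline{\gamma'(w)h_j(\gamma w)}\,\gamma^*(h_jS_{\gamma w})\Big).
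\end{split}
\end{equation}

Put $x(z):=g(z)\overline{g(w)}$, and note that $g(\gamma z)\overline{g(\gamma w)}=x(z)$. Every automorphism $\gamma$ of $\Delta$ satisfies $\gamma'(z)\overline{\gamma'(w)}S(\gamma z,\gamma w)^2=S(z,w)^2$. So the argument of $\Lambda$ in the last sum of \eqref{eq:vj} is the function
\begin{equation}\label{eq:term}
z\mapsto x(z)^jS(z,w)^2\big(1-\gamma(z)\overline{\gamma(w)}\big)g_-(\gamma z)\overline{g_-(\gamma w)}.
\end{equation}

Let $\sigma:=\gamma^{-1}$. Then $\gamma$ is a unimodular multiple of $b_\sigma$. The Blaschke product $g_-\circ\gamma$ has the zeros $\sigma\alpha(0)$ with $\alpha<1$. By left invariance of the order, it is a unimodular multiple of $\prod_{\alpha<\sigma}b_\alpha$. Hence \eqref{eq:term} equals
$$x^jS_w\,\overline{e_\sigma(w)}\,e_\sigma,$$
where $(e_\sigma)$ is the basis of Lemma \ref{l:TM} for $(\Gamma,<)$.

The function $x^jS_w$ is bounded, and $\Lambda$ is continuous on $H^2$. So \eqref{eq:TM} and \eqref{eq:vj} give
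\begin{equation}\label{eq:vjnorm}
\|v_j\|^2=\Lambda\big(x^j(1-x)S_w^2\big).
\end{equation}
Since $|x|\le|g(w)|<1$, the series $\sum_jx^j(1-x)$ converges uniformly to $1$. By Lemma \ref{l:kernel},
$$\|t_w\|^2=\sum_j\|v_j\|^2=\Lambda(S_w^2)=\pi B^\chi(w,\overline w).$$

\medskip

\emph{Step 3:} The Hermitian kernel $\langle t_w,t_z\rangle=(Tt_w)(z)$ is holomorphic in $(z,\overline w)$. It agrees with $\pi B^\chi$ on the diagonal, hence everywhere. Therefore $B^\chi(\cdot,\overline w)\mapsto\pi^{-1/2}t_w$ extends to a linear isometry $W:A^2_\chi\to H^2(\Delta^2)$. Finally,
$$(W^*f)(w)=\langle f,WB^\chi(\cdot,\overline w)\rangle=\pi^{-1/2}Tf(w).$$
So $\pi^{-1/2}T=W^*$ is a coisometry onto $A^2_\chi$. \qed

\section{Proofs of Corollaries \ref{c:mult}--\ref{c:exact}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{c:mult}]
Suppose first that $h\not\equiv0$. A locally square integrable meromorphic $n$-form is holomorphic, so $u\mapsto hu$ is a unitary map of $A^2(M,\varphi)$ onto $A^2(M,\varphi+\log|h|^2)$. Thus
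\begin{equation}\label{eq:shift}
B_{\varphi+\log|h|^2}(z,\overline w)=h(z)\overline{h(w)}B_\varphi(z,\overline w),
\end{equation}
and likewise for $\varphi+\psi$. Theorem \ref{thm:main} with $\psi_1=\psi$ and $\psi_2=\log|h|^2$ gives \eqref{eq:mult}. For $h\equiv0$, \eqref{eq:mult} is the trivial inequality $B_\varphi\succeq B_{\varphi+\psi}$.

In \eqref{eq:two} we may assume $f\not\equiv0$, by symmetry and because the case $f\equiv h\equiv0$ is clear. It is then \eqref{eq:mult} with $\psi=\log|f|^2$.

To prove \eqref{eq:toeplitz}, assume first that $\psi$ is bounded, and put $\ell_h(v):=\ell(hv)$. For $s>0$, \eqref{eq:mult} says that
$$B_\varphi[\ell_h]-B_{\varphi+s\psi}[\ell_h]\le B_\varphi[\ell]-B_{\varphi+s\psi}[\ell]$$
for elementary $\ell$. The two norms are equivalent, so by density this holds for $\ell=\langle\cdot,u\rangle_\varphi$. In that case $\ell_h=\langle\cdot,P_\varphi(\overline hu)\rangle_\varphi$. Divide by $s$ and let $s\to0$. Lemma \ref{l:derivative} gives \eqref{eq:toeplitz}. For general $\psi$, apply this to $\max\{\psi,-m\}$ and use monotone convergence.
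\end{proof}

\begin{proof}[Proof of Corollary \ref{c:carleman}]
Let $M_f$ be multiplication by $f$ on $A^2(M,\varphi)$. Inequality \eqref{eq:two} says that the operator
$$R:=I-M_fM_f^*-M_hM_h^*+M_{fh}M_{fh}^*$$
is positive. By hypothesis $M_f^*F=M_h^*F=0$, so $RF=F$. Hence $R$ dominates the projection onto $\mathbb CF$, that is,
\begin{equation}\label{eq:dominate}
F(z)\overline{F(w)}\preceq\big(1-f(z)\overline{f(w)}\big)\big(1-h(z)\overline{h(w)}\big)B_\varphi(z,\overline w).
\end{equation}
On the diagonal, this is the asserted pointwise bound.

Multiply \eqref{eq:dominate} by the positive kernel $\sum_{j,k\ge0}(f^jh^k)(z)\overline{(f^jh^k)(w)}$. By Schur's product theorem,
$$\sum_{j,k}(Ff^jh^k)(z)\overline{(Ff^jh^k)(w)}\preceq B_\varphi(z,\overline w).$$
So $\sum_{j,k}|\langle u,Ff^jh^k\rangle_\varphi|^2\le\|u\|_\varphi^2$ for $u$ in the span of the kernel functions, and hence for all $u$. Taking adjoints, we get $\|\sum c_{jk}Ff^jh^k\|^2_\varphi\le\sum|c_{jk}|^2$, which is \eqref{eq:carleman}.
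\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pointwise}]
By reflection, $h$ extends holomorphically across $\partial D$, and $h'\ne0$ there. Fix $\epsilon>0$. For a small disc $N$ centered at $\tau$, the set $h^{-1}(N\cap\Delta)$ is a disjoint union of domains $U_1,\dots,U_d$, each mapped conformally onto $N\cap\Delta$. We may assume that the oscillation of $\varphi$ on each $U_i$ is at most $\epsilon$.

For $t\in N\cap\Delta$, let $\zeta_i\in U_i$ be its preimages, and put $m_i:=e^{-\varphi(\zeta_i)}|h'(\zeta_i)|^{-2}$. Let $\kappa(t)$ be the unweighted Bergman kernel of $N\cap\Delta$ on the diagonal. The transformation law on each $U_i$ gives
$$\sum_im_i|u(\zeta_i)|^2\le e^\epsilon\kappa(t)\|u\|_\varphi^2\qquad\text{for all }u\in A^2(D,\varphi).$$
Put $A(t):=\sum_im_i|F(\zeta_i)|^2$ and $\ell(u):=\sum_im_i\overline{F(\zeta_i)}u(\zeta_i)$. By the Cauchy--Schwarz inequality, $B_\varphi[\ell]\le e^\epsilon\kappa(t)A(t)$.

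Since $h(z_0)=0$, the function $F$ is orthogonal to $hA^2(D,\varphi)$. So \eqref{eq:dominate} holds with $f=h$. As $h(\zeta_i)=t$ for all $i$, it gives
$$A(t)^2=|\ell(F)|^2\le(1-|t|^2)^2B_\varphi[\ell].$$
Hence $A(t)\le e^\epsilon(1-|t|^2)^2\kappa(t)$. A Riemann map of $N\cap\Delta$ extends conformally across $\tau$, so $(1-|t|^2)^2\kappa(t)\to1/\pi$ as $t\to\tau$. Letting $\epsilon\to0$ proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exact}]
Take $w=0$ in the proof of Theorem \ref{thm:model}. Then $x=0$, and \eqref{eq:vjnorm} shows that the vector $v_0$ defined by $\Theta(g_-v)(0)=\langle v,v_0\rangle$ satisfies
\begin{equation}\label{eq:v0}
\|v_0\|^2=\pi B^\chi(0,0).
\end{equation}

$(1)$ If $v\in zg_+H^2$, then $g_-v$ vanishes on the orbit of $0$. So $v_0\in H^2\ominus zg_+H^2$. Apply Lemma \ref{l:TM} to $\{\sigma\ge1\}$ with the reversed order. It shows that the functions $k_\sigma\prod_{\gamma>\sigma}b_\gamma$, $\sigma\ge1$, form an orthonormal basis of this space.

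The basis vector for $\sigma=1$ is $g_+$, and
$$\langle g_+,v_0\rangle=\Theta(g/z)(0)=g'(0).$$
In the coordinate given by $p$, we have $c_\beta(z_0)=|g'(0)|$ and $B_\varphi(z_0)=e^{\varphi(z_0)}B^\chi(0,0)$. Thus \eqref{eq:suita} is Parseval's identity for $v_0$.

\medskip

$(2)$ Put $\lambda:=e^{-\varphi}(\partial G/\partial\nu)^{-1}$. Let $k\in H^2(D)$ be the conjugate Hardy kernel with pole $z_0$, so that $f(z_0)=\frac1{2\pi}\int_{\partial D}f\overline k\lambda|dz|$ for $f\in H^2(D)$. Define $q$ on $\partial D$ by
$$q\,dz=i\overline k\lambda|dz|.$$
Then $\int_{\partial D}f\,(q-(z-z_0)^{-1})\,dz=0$ for all $f\in H^2(D)$. So the Cauchy integral of $q-(z-z_0)^{-1}$ vanishes outside $\overline D$. By the jump formula (see \cite{bell}), $q-(z-z_0)^{-1}$ is the boundary value of a function in $H^2(D)$. This extends $q$ meromorphically to $D$. Put
$$Q:=E\cdot(q\circ p).$$

The functions $E$ and $g/(p-z_0)$ are bounded and holomorphic, so $gQ\in H^2$. We have $|gQ|^2=(|q|^2e^{\varphi+2G})\circ p$, and least harmonic majorants are preserved by lifting. Hence
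$$\|g_-Q\|^2=\|gQ\|^2=\frac1{2\pi}\int_{\partial D}|q|^2e^\varphi\frac{\partial G}{\partial\nu}|dz|=\frac1{2\pi}\int_{\partial D}|k|^2\lambda|dz|=\hat K_\varphi(z_0).$$
This is the third identity.

The residue of $Q$ at $0$ is $\rho:=E(0)/p'(0)$. Since $g_+g_-Q=gQ/z$, we get $\Pi_-(g_+g_-Q)=\rho g'(0)/z$. In the coordinate of $\mathbb C$ we have $c_\beta(z_0)=|g'(0)/p'(0)|$, which gives the first identity.

As $Q\circ\gamma=\overline{\chi(\gamma)}Q$, the residue of $Q$ at $\gamma(0)$ is $\rho\overline{\chi(\gamma)}\gamma'(0)$. We claim that
\begin{equation}\label{eq:residue}
\frac1{2\pi i}\int_{\partial\Delta}vQ\,dz=\rho\,\Theta v(0)\qquad\text{for all }v\in H^2.
\end{equation}
Both sides are continuous in $v$ and vanish on $gH^2$. For $v=g/(z-\gamma(0))$, Cauchy's formula for $gQ$ shows that both sides equal $\rho\overline{\chi(\gamma)}\gamma'(0)g'(\gamma(0))$.

These functions and $gH^2$ span a dense subspace of $H^2$. Indeed, a vector orthogonal to $gH^2$ has the form $g\overline{zy}$ on $\partial\Delta$, with $y\in H^2$. If it is also orthogonal to every $g/(z-\gamma(0))$, then $y$ vanishes on the orbit of $0$. So $y\in gH^2$, and the vector lies in $H^2\cap\overline{zH^2}=\{0\}$. This proves \eqref{eq:residue}.

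Replace $v$ by $g_-v$ in \eqref{eq:residue}, and take the supremum over $\|v\|\le1$. With \eqref{eq:v0}, we obtain
$$\|\Pi_-(g_-Q)\|^2=|\rho|^2\|v_0\|^2=\frac{\pi e^{\varphi(z_0)}B^\chi(0,0)}{|p'(0)|^2}=\pi B_\varphi(z_0),$$
which is the second identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bell} S. R. Bell, \emph{The Cauchy transform, potential theory and conformal mapping}, 2nd ed., CRC Press, 2016.

\bibitem{berndtsson96} B. Berndtsson, The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman, Ann. Inst. Fourier 46 (1996), 1083--1094.

\bibitem{berndtsson06} B. Berndtsson, Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, A Sobolev mapping property of the Bergman kernel, Math. Z. 235 (2000), 1--10.

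\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa--Takegoshi theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem{blocki} Z. B\l ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. 193 (2013), 149--158.

\bibitem{DHL} F. Deng, G. Huang and K. Liu, Period bounds for Bergman kernel variation and the Suita defect, arXiv:2611.09341.

\bibitem{duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton University Press, 1972.

\bibitem{guan-saitoh} Q. Guan, A proof of Saitoh's conjecture for conjugate Hardy $H^2$ kernels, J. Math. Soc. Japan 71 (2019), 1173--1179.

\bibitem{guan-sharp} Q. Guan, A sharp effectiveness result of Demailly's strong openness conjecture, Adv. Math. 348 (2019), 51--80.

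\bibitem{GY} Q. Guan and Z. Yuan, A weighted version of Saitoh's conjecture, arXiv preprint, July 2022.

\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, Ann. of Math. (2) 181 (2015), 1139--1208.

\bibitem{hormander} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89--152.

\bibitem{jones} V. F. R. Jones, Bergman space zero sets, modular forms, von Neumann algebras and ordered groups, arXiv:2006.16419.

\bibitem{MY} F. Maitani and H. Yamaguchi, Variation of Bergman metrics on Riemann surfaces, Math. Ann. 330 (2004), 477--489.

\bibitem{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197--204.

\bibitem{pommerenke} Ch. Pommerenke, On the Green's function of Fuchsian groups, Ann. Acad. Sci. Fenn. Ser. A I Math. 2 (1976), 409--427.

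\bibitem{PS} Ch. Pommerenke and N. Suita, Capacities and Bergman kernels for Riemann surfaces and Fuchsian groups, J. Math. Soc. Japan 36 (1984), no. 4.

\bibitem{rudin} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, 1969.

\bibitem{saitoh} S. Saitoh, \emph{Theory of reproducing kernels and its applications}, Pitman Res. Notes Math. Ser. 189, Longman, 1988.

\bibitem{suita} N. Suita, Capacities and kernels on Riemann surfaces, Arch. Rational Mech. Anal. 46 (1972), 212--217.

\bibitem{yamada} A. Yamada, Topics related to reproducing kernels, theta functions and the Suita conjecture (Japanese), RIMS K\^oky\^uroku 1067 (1998), 39--47.

\bibitem{zhu} K. Zhu, Sub-Bergman Hilbert spaces on the unit disk, Indiana Univ. Math. J. 45 (1996), 165--176.

\end{thebibliography}

\end{document}
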